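\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\def\CL#1{\lceil{#1}\rceil}
\def\FL#1{\lfloor{#1}\rfloor}
\def\eps{\varepsilon}

\begin{document}

\title{Cycles in All Congruence Classes\\ in Color-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moore and West [2021] proved that if $G-e$ is $k$-colorable and $G$ is not,
then for $2\le r\le k$ at least $\prod_{i=1}^{r-1}(k-i)$ cycles of length
$1\bmod r$ pass through $e$.  For sufficiently large $k$, we find the exact
minimum for every such modulus $r$ and every residue $\ell$: the edge $e$ lies
in at least as many cycles of length $\ell\bmod r$ as an edge of $K_{k+1}$
does.  We determine the critical graphs achieving equality, and we show that
when $K_{k+1}$ is forbidden the minimum is attained by $K_{k-2}\vee C_5$.  For
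length $1\bmod k$, forbidding $K_{k+1}$ raises the guarantee from $(k-1)!$ to
$(1-O(1/k))(k+1)!/2$.

We also prove that for large $k$ the complete graph is the unique
$(k+1)$-critical graph with the fewest cycles of length $\ell\bmod r$.  For
large $k$, these results answer a question of Moore and West and two questions
of Choi and Sieniawski.
\end{abstract}

\section{Introduction}

Large chromatic number forces cycles of many lengths.  Tuza~\cite{Tuz} found a
cycle of length $1\bmod k$ in every non-$k$-colorable graph, and Chen, Ma, and
Zang~\cite{CMZ} did the same for every residue other than $2$.  A graph is
{\it $(k+1)$-critical} if it is minimal, under taking subgraphs, among
non-$k$-colorable graphs.  Gao, Huo, and Ma~\cite{GHM} proved for $k\ge6$ that
$K_{k+1}$ is the only $(k+1)$-critical graph missing a residue modulo $k$.
See~\cite{GHLM} for related results on cycles of consecutive lengths.

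Moore and West~\cite{MW} counted cycles through a given edge.  Using
generalized Kempe chains, they showed for $2\le r\le k$ that if $G-e$ is
$k$-colorable and $G$ is not, then at least $\prod_{i=1}^{r-1}(k-i)$ cycles of
length $1\bmod r$ contain $e$.  They asked whether this bound can be sharp for
a non-complete critical graph when $k/2<r<k$.  For large $k$, we obtain the
sharp bound in every congruence class, together with the sharp bound for
non-complete critical graphs.

Given $r$ and $\ell$, call a cycle {\it good} if its length is congruent to
$\ell$ modulo $r$.  Let $N(G)$ count the good cycles in $G$, and let $N(G,e)$
count those containing $e$.  With $(n)_m=n(n-1)\cdots(n-m+1)$, the number of
good cycles through an edge of $K_n$ is
$$
b(n)=\sum_{m\ge1,\ m+2\equiv\ell\ ({\rm mod}\ r)}(n-2)_m .
$$
Let $W$ be the join $K_{k-2}\vee C_5$, which is $(k+1)$-critical.  The edges of
the factor $C_5$ are its {\it rim edges}.

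\begin{theorem}\label{main}
There is a constant $k_0$ such that the following holds for $k\ge k_0$,
$2\le r\le k$, and every $\ell$.  Let $e$ be an edge of a graph $G$ such that
$G-e$ is $k$-colorable and $G$ is not.
\begin{itemize}
\item[\rm(a)] Always $N(G,e)\ge b(k+1)$.  When $G$ is $(k+1)$-critical,
equality holds if and only if either $G=K_{k+1}$, or $G=W$ with $e$ a rim edge,
$r=k$, and $\ell\equiv4\bmod k$.
\item[\rm(b)] If $G$ does not contain $K_{k+1}$, then
$$
N(G,e)\ \ge\ \min_{f\in E(W)}N(W,f)\ \ge\ (1-10/k)\,b(k+3).
$$
The first inequality is strict when $G$ is $(k+1)$-critical and $G\ne W$.
\end{itemize}
\end{theorem}

For $\ell=1$ we have $b(k+1)=\sum_{j\ge1}(k-1)_{jr-1}$, whose first term is the
Moore--West bound.  In this one class the inequality in (a) holds for every
$k$, by their own argument.  Given a proper $k$-coloring of $G-e$, that
argument joins the ends of $e$ by a path following any prescribed cyclic list
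of at least two distinct colors that starts with their common color.  The path
determines the list, so one may use the lists of all lengths divisible by $r$
together.

By (b), forbidding $K_{k+1}$ improves the Moore--West bound by a factor of at
least
$$
\left(1-\frac{10}k\right)\frac{(k+1)k}{(k-r+2)(k-r+1)}.
$$
This is at least $4-o(1)$ when $r>k/2$, and it is asymptotic to $k^2/2$ when
$r=k$.  Thus for large $k$ their question has a negative answer, even if
sharpness is required at only one edge.  The condition $r\le k$ cannot be
relaxed: (a) fails for $r=k+1$ and $\ell=3$, since a rim edge of $W$ lies in
only $k-2$ triangles.

\bigskip
The total number of good cycles has also been studied.  For length $1\bmod k$,
Moore and West~\cite{MW} showed that $K_{k+1}$ has the fewest among
non-$k$-colorable graphs, and Kim and Picollelli~\cite{KP} showed that no other
critical graph has so few.  Brewster, McGuinness, Moore, and Noel~\cite{BMMN}
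conjectured that $K_{k+1}$ also has the fewest of length $0\bmod k$.  This was
proved in~\cite{KP} for $k=3$ and for critical graphs with minimum degree $k$,
and recently in full by Choi and Sieniawski~\cite{CS}.  They asked whether the
same holds for the residues $3,\ldots,k-1$ modulo $k$, and whether $K_{k+1}$ is
the only extremal critical graph for residue $0$.  For large $k$ both answers
are yes, and the modulus need not be $k$.

\begin{theorem}\label{total}
For $k\ge k_0$, $2\le r\le k$, and every $\ell$, each non-complete
$(k+1)$-critical graph $G$ satisfies $N(G)>N(K_{k+1})$.
\end{theorem}

Most of our effort goes into showing that graphs with substantially more than
$k$ vertices are far from extremal.

\begin{theorem}\label{large}
For $0<\eps\le1$ there exists $c>0$ such that the following holds for
sufficiently large $k$, for $2\le r\le k$, and for every $\ell$.  If $G$ is
$(k+1)$-critical and has at least $(1+\eps)k$ vertices, then
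$N(G,e)\ge\exp(ck)\,N(K_{k+3})$ for every edge $e$.
\end{theorem}

We do not use Kempe chains.  Section~\ref{dense} builds paths of prescribed
length from dense subgraphs, and Section~\ref{sparse} shows that either such
subgraphs exist or there are many paths in every class.  We prove
Theorem~\ref{large} in Section~\ref{big} and the other two theorems in
Section~\ref{small}.  Several of the devices are familiar.  Separating dense
and sparse cases in order to count cycles occurs in Kim, Liu, Sharifzadeh, and
Staden~\cite{KLSS}.  Our short reserved cycles are a simple form of the
adjusters of Liu and Montgomery~\cite{LM}.  We use distance levels in the
manner of Verstra\"ete~\cite{Ver} and depth-first search in the manner of
Krivelevich and Sudakov~\cite{KS}.

The value of $k_0$ given by the proof is enormous, and we do not compute it.
Small $k$ remains open.

\begin{question}
Does the inequality in Theorem~\ref{main}(a) hold for all $k\ge3$?
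\end{question}

\section{Dense Subgraphs}\label{dense}

Graphs are finite and simple unless stated otherwise.  From now on $k$ is
sufficiently large, and all estimates are uniform in $r$ and $\ell$.  Let
$$
\mu=\CL{k^{0.999}}\qquad\hbox{and}\qquad d=k-7\mu .
$$
Note that $k^{O(\mu)}=\exp(o(k))$.  The {\it density} of a graph is its number
of edges divided by its number of vertices.  A graph with density at least
$\delta$ has a subgraph with minimum degree at least $\delta$.  For real
$\kappa$, we write $\kappa$-connected to mean $\CL\kappa$-connected.

Recall that a $(k+1)$-critical graph is $2$-connected, has minimum degree at
least $k$, and has no separating clique.  We use Menger's Theorem freely, along
with the following results, in which $j$ is a positive integer.
\begin{itemize}
\item[(M)] (Mader~\cite{Mad}) A graph with density at least $2j$ has a
$j$-connected subgraph.
\item[(N)] (Nguyen~\cite{Ngu}) A graph $H$ with $\chi(H)\ge\frac{49}{16}j$ has
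a $(j+1)$-connected subgraph with chromatic number at least $\chi(H)-2j+2$.
\item[(HT)] (H\"aggkvist and Thomassen~\cite{HT}) In a $(j+1)$-connected graph,
any $j$ pairwise disjoint edges lie on a common cycle.
\item[(L)] (Lov\'asz~\cite[Problem 6.67]{Lov}) In a $3$-connected graph, three
pairwise disjoint edges lie on a common cycle unless they form an edge cut.
\end{itemize}

Our first lemma says that a shortest path meets few edges of any subgraph, even
when its parity and some of its edges are prescribed.

\begin{lemma}\label{thin}
Let $P$ be shortest among the $x,y$-paths in a graph $F$ that contain $t$ given
edges and have length of a given parity, where $t\ge0$.  For every subgraph $B$
of $F$, at most $16(t+1)|V(B)|$ edges of $B$ have an endpoint on $P$.
\end{lemma}
\begin{proof}
Index the vertices of $P$ in order as $v_0,v_1,\ldots$.  Deleting the given
edges splits $P$ into $t+1$ segments.  Group the vertices into $4(t+1)$ classes
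by segment and by index modulo $4$.  A vertex outside $P$ has at most one
neighbor in each class, since two would allow us to shorten $P$ by an even
amount.  Hence at most $4(t+1)|V(B)-V(P)|$ edges of $B$ have exactly one
endpoint on $P$.

Fix classes $I$ and $J$, possibly equal, and consider the edges $v_iv_j$ of $B$
with $i<j$, $v_i\in I$, and $v_j\in J$.  Suppose that two of them, $v_iv_j$ and
$v_{i'}v_{j'}$, satisfy $i<i'<j<j'$.  Follow $P$ to $v_i$, step to $v_j$,
return along $P$ to $v_{i'}$, step to $v_{j'}$, and finish along $P$.  This
keeps the given edges and shortens $P$ by a positive even amount, a
contradiction.  Hence these edges form an outerplanar graph, and there are at
most $2|I\cap V(B)|+2|J\cap V(B)|$ of them.  The sum over all $(I,J)$ is
$16(t+1)|V(B)\cap V(P)|$.
\end{proof}

A {\it cluster} is a $k^{0.99}$-connected graph with at most $k^{1.01}$
vertices.  A {\it system} in disjoint graphs $H_1,\ldots,H_t$ consists of an
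ordered list (possibly empty) of paths in each $H_i$, such that the paths are
pairwise disjoint and number at most $k^{0.7}$ in all.  Each path has a
specified direction.  The {\it size} of a system is its total number of
vertices.  The next lemma reduces counting paths of an exact length to counting
systems.

\begin{lemma}\label{splice}
Let $A_1,\ldots,A_t$ be disjoint clusters in a graph $F$, with
$1\le t\le k^{0.01}$, and let $P$ be an $x,y$-path containing an edge of each.
Suppose that {\rm(i)} all $A_i$ are bipartite, or {\rm(ii)} $\chi(A_1)\ge k/2$.
There exist a set $R$ having at most $k^{0.9}$ vertices in each $A_i$ and an
integer $a$, with $0\le a\le|E(P)|+k^{0.9}$ and $a\equiv|E(P)|\bmod2$, such that
the following holds for all even $m$ in case {\rm(i)} and for all $m$ in case
{\rm(ii)}.  The number of $x,y$-paths of length $a+m$ in $F$ is at least the
number of systems of size $m$ in $A_1-R,\ldots,A_t-R$.
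\end{lemma}
\begin{proof}
Let $e_i$ be an edge of $A_i$ on $P$.  We may assume that $P$ is shortest
among $x,y$-paths of its parity containing $e_1,\ldots,e_t$.  Since $A_i$ has
minimum degree at least $k^{0.99}$, Lemma~\ref{thin} implies that $P$ has at
most $64k^{0.03}$ vertices in $A_i$.

We reserve $V(P)$ and then further disjoint sets, one at a time, using at most
$k^{0.89}$ vertices of each $A_i$ in all.  Thus the unreserved part of $A_i$ is
always connected, and every vertex of $A_i$ has at least $k^{0.99}/2$ neighbors
in it.

First reserve $\CL{k^{0.8}}$ cycles of length $4$ in $A_1$.  They exist because
an $n$-vertex graph with no $4$-cycle has minimum degree at most $\sqrt n+1$.
In case (ii), also reserve a shortest odd cycle in what remains of $A_1$.  No
remaining vertex has more than three neighbors on it, so its length is at most
$6k^{0.02}$.

A {\it connector} in $A_i$ is a set of at most $k^{0.03}$ vertices that induces
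a connected subgraph of $A_i$ and contains a neighbor of every vertex of $A_i$.
To find one, choose $\CL{4k^{0.02}\ln k}$ unreserved vertices independently at
random.  A given vertex has no chosen neighbor with probability at most
$k^{-2}$, so some choice serves all vertices.  A dominating set in a connected
graph can be made connected by at most tripling its size, since adding at most
two vertices merges two components.  Hence we can reserve $\CL{k^{0.85}}$
connectors in each $A_i$.  Let $R$ be the set of all reserved vertices.

To {\it insert} a list of paths of $A_i$ into an edge $uv$ of $A_i$, replace
$uv$ by a $u,v$-path that traverses the listed paths in order, passing through
an unused connector before the first, between consecutive ones, and after the
last.  Choose one edge from each reserved cycle, and insert these edges into
$e_1$.  This turns $P$ into a path $P'$, which we now fix.  Let $e_1$ now
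denote the first new edge.  Choose $a$ with the parity of $|E(P)|$ so that
$k^{0.75}\le a-|E(P')|\le k^{0.75}+2$.

Given a system of size $m$, insert each nonempty list into the corresponding
edge $e_i$ of $P'$, in the direction from $x$ to $y$.  The connectors used
contribute at most $2k^{0.73}$ vertices, so the length falls short of $a+m$ by
an amount between $k^{0.75}/2$ and $2k^{0.75}$.  In case (i) insertion
preserves parity, so the shortfall is even when $m$ is even.  In case (ii), if
the shortfall is odd, replace the chosen edge of the odd cycle by the rest of
that cycle.  The same operation on a reserved $4$-cycle adds $2$ to the length,
so we can reach $a+m$ exactly.  Deleting $R$ from the resulting path recovers
the system, so distinct systems yield distinct paths.
\end{proof}

A graph with minimum degree $d$ has at least $(d)_m$ directed paths with $m$
vertices, by greedy choice.  When the graph has noticeably more than $d$
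vertices, systems are exponentially more numerous, and they can be larger.

\begin{lemma}\label{spread}
Fix $\eps$ with $0<\eps\le1$, and let $\eta=\eps^2/10^5$.  There exists $c>0$
such that the following holds for large $k$.  If $H$ is an $n$-vertex graph
with minimum degree at least $d$, where $(1+\eps)d\le n\le k^{1.01}$, and if
$\eta k/2\le m\le(1+\eta)k$, then $H$ has at least $\exp(ck)(d)_{m'}$ systems
of size $m$, where $m'=\min\{m,d\}$.
\end{lemma}
\begin{proof}
For each vertex $v$, fix a set $\Gamma_v$ of $d$ neighbors.  Keep only the
edges $vw$ with $w\in\Gamma_v$ or $v\in\Gamma_w$, so that $H$ has at most $dn$
edges.  Let $s=\FL{k^{1/3}}$, let $q$ be the largest multiple of $s$ not
exceeding $\eps m'/640$, and let $g=\CL{\eps q/40}$.  Note that $q=\Omega(k)$.
Also $m\le d+g$, since $m>d$ implies $g\ge\eps^2k/25600-o(k)$.

We successively choose $q/s$ disjoint random paths, each with $s$ vertices.
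When $X$ is the set already used, take a simple random walk with $s$ vertices
in $H-X$, starting at a vertex chosen with probability proportional to its
degree.  Since $H-X$ has minimum degree at least $d-q$, each walk has
probability at most $(d-q)^{-s}$, and a vertex is repeated with probability at
most $s^2/(d-q)$, which is $o(1)$.  The walk is stationary, so for fixed $v$
each of its vertices lies outside $\Gamma_v$ with probability at least
$$
\frac{(n-d-q)(d-q)}{2dn}\ge\frac{\eps}{16}.
$$
Condition on the walk being a path.  Now each path has probability at most
$2(d-q)^{-s}$, and the expected number of its vertices outside $\Gamma_v$ is at
least $\eps s/20$.

By Azuma's Inequality, the probability that fewer than $g$ of the $q$ chosen
vertices lie outside $\Gamma_v$ is $\exp(-\Omega(q/s))$.  With probability at
least $1/2$, this happens for no $v$.  Hence at least $2^{-q/s-1}(d-q)^q$
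outcomes leave a graph with minimum degree at least $d-q+g$.  In that graph,
choose one more path with $m-q$ vertices greedily.  Since $m\le d+g$, the
number of ways is at least
$$
(d-q+g)_{m-q}\ge(d-q+g)_{m'-q}\ge(1+g/d)^{m'-q}(d-q)_{m'-q}.
$$
We have used $q/s+1\le k^{0.7}$ paths.  The number of systems obtained, divided
by $(d)_{m'}$, is at least
$$
2^{-q/s-1}\left(1-\frac qd\right)^q\left(1+\frac gd\right)^{m'-q}
\ge\exp\left(\frac{gm'}{4d}-\frac{2q^2}d-o(k)\right).
$$
Since $gm'\ge16q^2$, the exponent is at least $2q^2/d-o(k)$, which is
$\Omega(k)$.
\end{proof}

\section{Sparse Subgraphs}\label{sparse}

Call a graph with at least two vertices {\it rich} if any two of its vertices
are joined by at least $(3/2)^kk!$ paths in each congruence class of lengths
modulo $r$.  In this section we find clusters in graphs having no rich
subgraph.  We first count paths in a graph with no small dense subgraph, and
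then we attach them to prescribed endpoints.

\begin{lemma}\label{dfs}
Let $S$ be a graph with minimum degree at least $\delta$, where $\delta>0$.  If
every subgraph with at most $2L$ vertices has density less than $\delta/8$,
then every vertex $u$ starts at least $4^{-L}(\delta/2)^{L-1}$ paths with $L$
vertices.
\end{lemma}
\begin{proof}
We maintain a path, initially consisting of $u$.  If its last vertex has at
least $\delta/2$ unvisited neighbors, append one of them uniformly at random.
Otherwise, discard the last vertex.  Stop when the path has $L$ vertices, or is
empty, or $2L$ vertices have been visited.

If the final path has fewer than $L$ vertices, then at least half of the
visited vertices were discarded.  Each of those has more than $\delta/2$
visited neighbors, so the visited vertices induce a subgraph with density more
than $\delta/8$.  Hence the final path always has $L$ vertices.  For a given
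path, there are at most $2^{2L}$ ways to place its vertices in the order of
visits, and each occurs with probability at most $(2/\delta)^{L-1}$.  The bound
follows.
\end{proof}

\begin{lemma}\label{levels}
Let $x$ and $y$ be distinct vertices in a $2$-connected bipartite graph $B$
with density at least $12\delta$, where $\delta\ge2$.  There exist a subgraph
$S$ with minimum degree at least $\delta$, a vertex $u$ of $S$, a partite set
$X$ of $S$, and an integer $a$ such that every path in $S$ from $u$ to $X$,
with $L$ vertices say, extends to an $x,y$-path of length $a+L$ having no other
vertices in $S$.
\end{lemma}
\begin{proof}
Partition a connected bipartite graph into levels by distance from a vertex.
Each edge joins consecutive levels, and each vertex lies in at most two pairs
of consecutive levels.  Hence some pair induces a subgraph with at least half
the original density.  If that subgraph has density at least $1$, then the pair
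is not the first, which induces a star.

Apply this to $B$ from $x$, and delete $y$.  For some $i\ge1$, we obtain in
levels $i$ and $i+1$ a connected subgraph $S_1$ that avoids $x$ and $y$ and has
density at least $4\delta$.  Two disjoint paths from $\{x,y\}$ to $S_1$ yield
disjoint connected sets $T_x$ and $T_y$ outside $S_1$, containing $x$ and $y$
respectively, each having a neighbor in $S_1$.  Enlarge these sets as long as
possible.  Together they then contain all levels below $i$, so every vertex of
$S_1$ in level $i$ has a neighbor in one of them.

The conclusion is symmetric in $x$ and $y$, so we may assume that at least half
of the edges of $S_1$ have an endpoint with a neighbor in $T_x$.  The graph
formed by these edges has a component $S_2$ with density at least $2\delta$.
Let $Q$ be a path within $T_y\cup V(S_1)$ from $y$ to $S_2$, meeting $S_2$ only
at its end $y'$.  Now take levels in $S_2$ from $y'$.  For some $j\ge1$, levels
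$j$ and $j+1$ contain a connected subgraph $S$ of $S_2$ with minimum degree at
least $\delta$.  Let $X$ be its part in level $j$, and let $u$ be a vertex of
$S$ with a neighbor in $T_x$.

Given a path in $S$ from $u$ to $X$, precede it by a fixed path from $x$
through $T_x$.  Follow it by $j$ steps down the levels of $S_2$ to $y'$, and
then by $Q$.
\end{proof}

\begin{lemma}\label{cover}
If $F$ is $\mu$-connected and not rich, and $\chi(F)\ge k/2$, then $F$ has a
set $Z$ of at most $k^{1.003}$ vertices such that every subgraph of $F-Z$ has
density less than $\mu$.  In particular, $\chi(F[Z])\ge\chi(F)-2\mu$.
\end{lemma}
\begin{proof}
Fix distinct vertices $x,y$ and an integer $\lambda$ such that fewer than
$(3/2)^kk!$ of the $x,y$-paths have length $\lambda\bmod r$.  A {\it patch} is
a $k^{0.998}$-connected bipartite subgraph with at most $8k$ vertices; every
patch is a cluster.  Let $t=\CL{10k^{0.002}}$.

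Suppose that $F$ has disjoint patches $A_1,\ldots,A_t$.  Choose an edge $e_i$
in $A_i-\{x,y\}$ for each $i$.  By (HT) applied to $F+xy$, some $x,y$-path
contains $e_1,\ldots,e_t$; let $P$ be a shortest one.  By Lemma~\ref{thin},
$\chi(F[V(P)])\le32(t+1)+1$.  Hence $F-V(P)$ has a critical subgraph $B$ with
chromatic number at least $k/3$.  Among $t+2$ disjoint paths from $P$ to $B$,
two start in the same component of $P-\{e_1,\ldots,e_t\}$.  Since $B$ is
$2$-connected and not bipartite, their ends are joined in $B$ by paths of both
parities.  Rerouting $P$ thus yields an $x,y$-path through $e_1,\ldots,e_t$
whose length has the parity of $\lambda$.

Apply Lemma~\ref{splice}(i) to this path.  Since $a\equiv\lambda\bmod2$, some
even $m$ with $2k\le m\le4k$ satisfies $a+m\equiv\lambda\bmod r$.  Divide $m$
as equally as possible among the patches, and greedily choose one path in each
$A_i-R$.  Each path has at most $\CL{0.4k^{0.998}}$ vertices, so there are at
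least $k^{0.9}$ choices at every step.  We obtain at least $k^{1.8k}$ systems,
contradicting the choice of $\lambda$.

Let $Z$ be the vertex set of a maximal family of disjoint patches.  We have
shown $|Z|\le8kt\le k^{1.003}$.  Suppose that $F-Z$ has a subgraph with density
at least $\mu$, and hence a bipartite subgraph $B$ with density at least
$\mu/2$.  The graph $F-xy$ is $3$-connected and not bipartite.  In it, let $P$
be a shortest $x,y$-path whose length has the parity of $\lambda$.  By
Lemma~\ref{thin}, $B-V(P)$ has density at least $\mu/3$.  By (M), it contains a
$(\mu/7)$-connected subgraph $B'$, which has density at least $\mu/14$.

Properly color $B'$ with $0$ and $1$, and take three disjoint paths from $P$ to
$B'$.  For each of them, add its length, the color of its last vertex, and the
distance along $P$ from $x$ to its first vertex.  Two of these sums have the
same parity; let $x'$ and $y'$ be the corresponding ends in $B'$.  With the two
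outer portions of $P$, these two paths extend every $x',y'$-path in $B'$ to an
$x,y$-path whose length has the parity of $|E(P)|$, and hence of $\lambda$.

Apply Lemma~\ref{levels} to $B'$, $x'$, and $y'$, with $\delta=\mu/200$.  Since
$S$ contains no patch, (M) shows that Lemma~\ref{dfs} applies whenever
$L\le4k$.  For $2k\le L\le4k$, it yields more than $(3/2)^kk!$ paths with $L$
vertices starting at $u$.  For all $L$ of one parity these paths end in $X$, so
they extend to distinct $x,y$-paths of length $a'+L$, where $a'$ is fixed and
$a'+L\equiv\lambda\bmod2$.  The range contains at least $k$ successive values
of $L$ with this parity, so one of them satisfies $a'+L\equiv\lambda\bmod2r$.
Again this contradicts the choice of $\lambda$.

Finally, every subgraph of $F-Z$ has a vertex of degree less than $2\mu$, so
$\chi(F-Z)\le2\mu$.
\end{proof}

A {\it core} is a cluster with minimum degree at least $k-6\mu$ and chromatic
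number at least $k/2$.

\begin{lemma}\label{core}
{\rm(a)} If $H$ has at most $k^{1.006}$ vertices and minimum degree at least
$k-5\mu$, then it has a set $Y$ of at most $\mu$ vertices such that every
component of $H-Y$ is a cluster.

{\rm(b)} A graph with chromatic number at least $k-\mu$ contains a rich
subgraph or a core.
\end{lemma}
\begin{proof}
(a) While some component has a separating set of size less than $k^{0.99}$,
delete that set.  Each step increases the number of components.  As long as at
most $\mu$ vertices have been deleted, every component has more than $k/2$
vertices.  Since $3k^{0.996}<\mu$, the process ends within $2k^{0.006}$ steps,
having deleted at most $\mu$ vertices.

(b) By (N), there is a $\mu$-connected subgraph $F$ with
$\chi(F)\ge k-3\mu+2$.  If $F$ is not rich, then Lemma~\ref{cover} yields a
critical subgraph $H$ with at most $k^{1.003}$ vertices and
$\chi(H)\ge k-5\mu+2$.  Apply (a).  A component of $H-Y$ with largest chromatic
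number is a core.
\end{proof}

\section{Large Critical Graphs}\label{big}

We have no control over the distance from $e$ to a core, so one core may not
supply enough cycles in the desired class.  When $G$ has a small separating
set, criticality provides two cores on a common cycle with $e$.

\begin{lemma}\label{two}
Let $xy$ be an edge in a $(k+1)$-critical graph $G$ that has no rich subgraph
and is not $\mu$-connected.  There are two disjoint cores in $G$ and an
$x,y$-path containing an edge of each.
\end{lemma}
\begin{proof}
For $Y\subseteq V(G)$, every component $D$ of $G-Y$ satisfies
\begin{equation}\label{cut}
\chi(D)\ge k+1-|Y|,
\end{equation}
since otherwise a proper $k$-coloring of $G-V(D)$ extends to $D$ using colors
absent from $Y$.  By Lemma~\ref{core}, $D$ contains a core when $|Y|\le\mu$.

Let $e=xy$.  If $G$ is $3$-connected, then take cores in two components left by
a separating set of size less than $\mu$, and choose in each an edge avoiding
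$x$ and $y$.  These edges and $e$ do not form an edge cut, since one of them
lies on a cycle containing neither of the others.  Now (L) completes the proof.

Otherwise, we use Tutte's decomposition of $2$-connected graphs~\cite{Tut}.  Its
piece $T$ containing $e$ is a cycle, a simple $3$-connected graph, or a set of
at least three parallel edges.  For some $M\subseteq E(T)-\{e\}$, we obtain $G$
from $T$ by replacing each $f\in M$ with a graph $G_f$.  Here $G_f$ has at
least three vertices, it meets the rest of $G$ only in the ends of $f$, and
$G_f+f$ is $2$-connected.  Since $\{x,y\}$ does not separate $G$, the piece $T$
is not a set of parallel edges.  Since $G$ is neither a cycle nor
$3$-connected, $M$ is nonempty.

By \eqref{cut}, each $G_f$ contains a core avoiding the ends of $f$.  Some path
in $G_f$ joining the ends of $f$ uses an edge of this core.  Hence we are
finished if a cycle in $T$ contains $e$ and two edges of $M$.  This holds when
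$T$ is a cycle, since then every vertex of $T$ is incident to $M$.  We may
therefore assume that $T$ is $3$-connected and has no such cycle.

Suppose that $M$ has three disjoint edges $f_1,f_2,f_3$ avoiding $x$ and $y$.
By (L), both $\{e,f_1,f_2\}$ and $\{e,f_1,f_3\}$ are edge cuts in $T$.  So is
their symmetric difference, which is impossible for a set of two edges.  Hence
there is a set $U$ of at most six vertices that contains $x$ and $y$ and meets
every edge of $M$.  Note that $T-U$ is a subgraph of $G$.

We claim that $\chi(T-U)\ge k-5$.  Call $f\in M$ a {\it tie} if its ends agree
in every proper $k$-coloring of $G_f$.  The graph formed by $U$ and the ties
has at most six components; give each its own color.  If the claim fails, then
we can properly color the rest of $T$ with $k-6$ other colors.  An edge $f$ of
$M$ whose ends now differ is not a tie, so the coloring extends to $G_f$.  It
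also extends to $G_f$ when $f$ is a tie.  Any other edge $f$ of $T$ whose ends
agree forms a cycle $C$ with a path of ties.  Since $T\ne C$, the subgraph of
$G$ represented by $C$ has a proper $k$-coloring, and this coloring is constant
on $V(C)$.  Thus $f\in M$, and again our coloring extends to $G_f$.  We have
properly $k$-colored $G$, and this contradiction proves the claim.

By Lemma~\ref{core}, $T-U$ contains a core.  Choose $f\in M$, and choose an
edge $g$ of this core disjoint from $e$ and $f$.  It suffices to find a cycle
in $T$ through $e$, $f$, and $g$.  If $e$ and $f$ share a vertex $w$, then the
$2$-connected graph $T-w$ has a path through $g$ joining their other ends.
Otherwise (L) applies, since $g$ lies on a cycle containing neither $e$ nor
$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $e=xy$ and $n=|V(G)|$.  Since $N(K_{k+3})\le(k+3)!$, it suffices to find
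$(3/2)^kk!$ paths from $x$ to $y$ with length $(\ell-1)\bmod r$; at most one of
them is $e$ itself.  If $G$ has a rich subgraph, then we obtain them by joining
$x$ and $y$ to it by two disjoint paths.  Hence we assume that $G$ has none.

For $2d-k\le m\le2d$ we have
\begin{equation}\label{halves}
(d)_{\CL{m/2}}(d)_{\FL{m/2}}\ge\left(\frac{d!}{\CL{k/2}!}\right)^2
=2^{k-o(k)}k!\ge(3/2)^kk!,
\end{equation}
and this range of $m$ meets every class modulo $r$.

\smallskip
{\it Case 1: $G$ is not $\mu$-connected.}
Apply Lemma~\ref{splice}(ii) to the cores $A_1,A_2$ and the path given by
Lemma~\ref{two}.  Each $A_i-R$ has minimum degree at least $d$.  Choose $m$ in
the range above with $a+m\equiv\ell-1\bmod r$.  Greedily choose a path with
$\CL{m/2}$ vertices in $A_1-R$ and one with $\FL{m/2}$ vertices in $A_2-R$.
By \eqref{halves}, we have enough systems.

\smallskip
{\it Case 2: $G$ is $\mu$-connected and $n>k^{1.01}$.}
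Take $Z$ as in Lemma~\ref{cover}, and let $H_1$ be a critical subgraph of
$G[Z]$ with chromatic number at least $k+1-2\mu$.  Since $G-Z$ has average
degree less than $2\mu$, at least half of its vertices have at least $k-4\mu$
neighbors in $Z$.  Let $X$ consist of $\CL{k^{1.005}}$ such vertices.

From the bipartite graph formed by the edges joining $X$ and $Z$, repeatedly
delete vertices of degree less than $k-5\mu$.  Deletions from $Z$ remove at
most $k|Z|$ edges, and a vertex of $X$ is deleted only after losing more than
$\mu$ of these.  Since $k|Z|/\mu<|X|$, we are left with a nonempty bipartite
graph $H_2$ having minimum degree at least $k-5\mu$.

Apply Lemma~\ref{core}(a) to $H_1\cup H_2$.  One resulting cluster has
chromatic number at least $k/2$, and one (perhaps the same) contains a
component of $H_2-Y$.  By (HT), some $x,y$-path contains an edge of each, so
Lemma~\ref{splice}(ii) applies to these one or two clusters.  After deleting
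$R$, the latter cluster still has a bipartite subgraph with minimum degree at
least $d$.  For $m\le2d$, greedy choice in that subgraph yields at least
$(d)_{\CL{m/2}}(d)_{\FL{m/2}}$ directed paths with $m$ vertices.  We finish by
\eqref{halves}, as in Case 1.

\smallskip
{\it Case 3: $G$ is $\mu$-connected and $n\le k^{1.01}$.}
Here we compare with $K_{k+3}$ directly.  Since $G$ is itself a cluster,
Lemma~\ref{splice}(ii) applies with $P=e$, and $a\le k^{0.9}+1$.  The graph
$G-R$ satisfies the hypotheses of Lemma~\ref{spread}.  Let $L$ be the largest
integer at most $(1+\eta)k$ that is congruent to $\ell$ modulo $r$, and let
$m=L-1-a$.  Since $L>\eta k$, we have $m\ge\eta k/2$.  Hence $e$ lies in at
least $\exp(c'k)(d)_{m'}$ cycles of length $L$, where $m'=\min\{m,d\}$ and
$c'>0$ depends only on $\eps$.

The length $j$ of a good cycle in $K_{k+3}$ satisfies
$j\le\min\{L,k+3\}\le m'+7\mu+3$.  The number of cycles of length $j$ is at
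most $(k+3)_j$, which is at most $(k+3)^{7\mu+3}(d)_{m'}$.  Thus
$N(K_{k+3})\le\exp(o(k))(d)_{m'}$, which completes the proof.
\end{proof}

\section{Small Critical Graphs}\label{small}

It remains to consider a non-complete $(k+1)$-critical graph $G$ with $n$
vertices, where $n=k+1+t$ and $1\le t\le k/10^5$.

Write $G$ as a join of graphs with connected complements.  Each factor is
critical.  Gallai~\cite{Gal} proved that a $j$-critical graph with connected
complement has at least $2j-1$ vertices.  A factor other than $K_1$ has
chromatic number at least $3$, so it has at least five vertices, and its order
exceeds its chromatic number by at least $2/5$ of its order.  These excesses
sum to $t$.  Call the vertices in such factors {\it special}; every other
vertex is adjacent to all the rest.  We conclude that there are at most $5t/2$
special vertices, that $t\ge2$, and that $t=2$ only when $G=W$.

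Fix an edge $xy$, and let $p_m$ be the number of $x,y$-paths with $m$ internal
vertices.

\begin{lemma}\label{count}
In this setting, $p_1\ge k-1-t$, and for $2\le m\le n-2$,
$$
p_m\ge(k-1)(k-2)\,(n-4)_{m-2}\,\exp(-200mt^2/k^2).
$$
\end{lemma}
\begin{proof}
Each of $x$ and $y$ has at least $k-1$ neighbors among the other $n-2$
vertices, which yields the first bound.  For the second, let $z=mt^2/k^2$, and
consider the $(n-2)_m$ lists of $m$ distinct vertices other than $x$ and $y$.
A list is a {\it candidate} if it starts with a neighbor of $x$ and ends with a
neighbor of $y$.  There are at least $(k-1)(k-2)(n-4)_{m-2}$ candidates, so at
least half of the lists are candidates.

The fraction of all lists having two consecutive special vertices is at most
$m(5t/2k)^2$.  Hence the fraction of candidates that fail to form $x,y$-paths
is at most $13z$.  This suffices when $z\le1/26$, since then
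$1-13z\ge\exp(-26z)$.

Now suppose $z>1/26$.  By Markov's Inequality, at least half of all lists have
at most $5mt/k$ special vertices.  Among the lists with exactly $j$ special
vertices, where $j\le5mt/k$, the fraction in which no two are consecutive and
none is first or last is
$$
\binom{m-1-j}j\bigg/\binom mj\ge(1-3j/m)^j\ge\exp(-6j^2/m)\ge\exp(-150z).
$$
All such lists form $x,y$-paths.  Since $1/2\ge\exp(-26z)$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every $(k+1)$-critical subgraph of $G$ contains $e$, so we may assume that $G$
is critical and not complete.  If $t>k/10^5$, then Theorem~\ref{large} yields
$N(G,e)>N(K_{k+3})$, and $N(K_{k+3})$ is at least $b(k+1)$ and at least each
$N(W,f)$.  Otherwise Lemma~\ref{count} applies, with $e=xy$.  Note that
$N(G,e)$ is the sum of $p_m$ over the positive $m$ congruent to $\ell-2$ modulo
$r$.

First let $G=W$, so $n-4=k-1$.  For $3\le m\le k-1$, Lemma~\ref{count} yields
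$$
p_m\ge(k-1)_m(1+2/k)^{m-2}\exp(-800m/k^2)
\ge\left(1+\frac1{2k}\right)(k-1)_m.
$$
Since $(k-1)_m=0$ for $m\ge k$, the lemma thus gives $p_m\ge(k-1)_m+2$ for
$3\le m\le k+1$.  Also $p_1\ge k-2$.  If $e$ is a rim edge, then for $m=2$
there are $(k-1)(k-2)+1$ candidates, and exactly one fails, so
$p_2=(k-1)(k-2)$.  Otherwise, we may assume that $x$ is not special.  Choosing
a path greedily from $y$ then shows $p_2>(k-1)(k-2)$, since some choices of the
first vertex leave $k$ choices for the second.

Hence $N(W,e)>b(k+1)$ whenever the class of $\ell-2$ meets $\{3,\ldots,k+1\}$.
The only other possibility is $r=k$ and $\ell\equiv4\bmod k$, where
$N(W,e)=p_2$ and $b(k+1)=(k-1)(k-2)$.  This proves (a) for $W$.

Next let $t\ge3$.  It suffices to show $N(G,e)>N(W,e^*)$ for a rim edge $e^*$.
Let $p_m^*$ be the corresponding path counts in $W$.  We have $p_1^*=k-2$, and
counting candidates shows $p_m^*\le[(k-1)(k-2)+1](k-1)_{m-2}$ for $m\ge2$.  For
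$3\le m\le k+1$,
$$
\frac{(n-4)_{m-2}}{(k-1)_{m-2}}\ge\left(1+\frac{t-2}k\right)^{m-2}
\ge\exp\left(\frac{mt}{18k}\right).
$$
Since $t\le k/10^5$, Lemma~\ref{count} now yields
\begin{equation}\label{gain}
p_m\ge\left(1+\frac t{20k}\right)(k-1)(k-2)(k-1)_{m-2}\ge p_m^*+\frac{tk^2}{30}.
\end{equation}
For $m\ge k+2$ we have $p_m^*=0$, and the lemma gives
$p_{k+2}\ge k!\exp(-k)\ge tk^2/30$.  It also gives $p_1\ge p_1^*-t$ and
$p_2\ge p_2^*-200t^2$.  Every class modulo $r$ meets $\{3,\ldots,k+2\}$, so
$$
N(G,e)-N(W,e^*)\ge tk^2/30-201t^2>0.
$$

Finally, $W$ arises from $K_{k+3}$ by deleting five edges.  Among the cycles of
any one length through an edge $f$ of $K_{k+3}$, the fraction using another
given edge is at most $2/(k+1)$.  Hence $N(W,f)\ge(1-10/k)b(k+3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
By Theorem~\ref{large}, we may assume $t\le k/10^5$.  Lemma~\ref{count} and the
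estimates in the preceding proof show for every edge that
$p_m\ge(1-\frac t{k-1})(k-1)_m$ when $1\le m\le k-1$, and that $p_m>0$ when
$1\le m\le k+1$.  Since only special vertices can be nonadjacent,
$$
|E(G)|\ge\binom n2-\frac{25t^2}8\ge\left(1+\frac{1.9t}k\right)\binom{k+1}2.
$$
Now sum $p_m$ over all edges.  Since $(1+\frac{1.9t}k)(1-\frac t{k-1})>1$, the
graph $G$ has more cycles than $K_{k+1}$ of each length from $3$ to $k+3$.
These lengths meet every class modulo $r$.
\end{proof}

The exceptional case in Theorem~\ref{main}(a) occurs for every $k\ge3$.  When
$k=3$ it falls in the class studied by Moore and West, since $4\equiv1\bmod3$.
Each edge of the wheel $K_1\vee C_5$ lies in exactly two cycles of length
$1\bmod3$, just as in $K_4$.  A characterization of equality in their theorem
for all $k$ must therefore include this wheel, along with the odd cycles when
$k=2$.

\end{document}
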